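\documentclass{amsart}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defn}[theo]{Definition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newcommand{\R}{{\mathbf{R}}}
\newcommand{\C}{{\mathbf{C}}}
\newcommand{\st}{\mbox{ s.t.\ }}

\begin{document}
\title{The harmonic hull by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem that identifies the harmonic hull of any
connected open subset of $\R^{2m}$ for $m\geq 2$. The holomorphic extension of
a harmonic function is defined at each point by one non-singular integral, and
integration by parts shows that the definition is unambiguous.
\end{abstract}
\maketitle

\section*{Introduction}
Regard $\R^n$ as the set of real points of $\C^n$ and put
\[\langle z,w\rangle=\sum_{j=1}^nz_jw_j,\qquad q(z)=\langle z,z\rangle,\qquad
\Delta=\sum_{j=1}^n\frac{\partial^2}{\partial x_j{}^2}.\]
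Let $U\subseteq\R^n$ be non-empty, connected, and open. A smooth function
$u:U\to\C$ is harmonic if $\Delta u=0$. Each such function continues
holomorphically to some complex neighbourhood of~$U$, and we want to know how
large a neighbourhood will serve for all of them at once. Consider, then, the
connected open sets $\Omega\subseteq\C^n$ that contain $U$ and to which every
harmonic function on $U$ extends holomorphically. If one of these sets contains
all the others, it is called the {\it harmonic hull\/} of~$U$. Two definitions
are needed to describe it.

\begin{defn}
For $z\in\C^n$, the set of real points on the isotropic cone with vertex $z$ is
denoted by
\[S(z)=\{t\in\R^n\st q(z-t)=0\}.\]
\end{defn}
Notice that $S(x)=\{x\}$ when $x$ is real.
\begin{defn}[cf.~\cite{ACL}, p.~42]
For any open $U\subseteq\R^n$, set
\[\hat U=\{z\in\C^n\st S(z)\subset U\}\supseteq U.\]
If $U$ is non-empty and connected, $\tilde U$ denotes the component of $\hat U$
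in which $U$ lies.
\end{defn}
Thus $\hat U$ is what remains of $\C^n$ after deleting the isotropic cones with
vertices in $\R^n\setminus U$. It is open (Lemma~\ref{open}) and hence so
is~$\tilde U$. Our subject is the main theorem of Eastwood and Xu~\cite{EX}.

\begin{theo}\label{main}
If $m\geq 2$, then $\tilde U$ is the harmonic hull of $U$ for every non-empty
connected open set $U\subseteq\R^{2m}$.
\end{theo}

One half of this has a standard proof. Let $\Omega$ be as above, take
$t\in\R^{2m}\setminus U$, and let $f$ be the holomorphic extension to $\Omega$
of the harmonic function $q(x-t)^{1-m}$. The identity $f(z)\,q(z-t)^{m-1}=1$
holds on~$U$. Its two sides therefore have the same Taylor series at a point
of~$U$, so it holds on all of~$\Omega$. In particular, $t\notin S(z)$ for every
$z\in\Omega$. Hence $\Omega\subseteq\hat U$ and, being connected, $\Omega$ lies
in~$\tilde U$. The substance of the theorem is the other half, that harmonic
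functions do extend to~$\tilde U$. This is proved in Section~\ref{even}.

In \cite{EX} the extension is obtained from the Penrose transform, which
represents harmonic functions by cohomology classes on a twistor space. There
is also a classical approach through potential theory, going back to
Lelong~\cite{lelong} and Siciak~\cite{siciak} (see
also~\cite{ACL,boutaleb}, and \cite{jefferies,kolar,ryan} for related boundary
integrals). In its most economical form it has four steps. One exhausts $U$ by
bounded connected open sets $U_j$ with sufficiently regular boundaries. One
represents $u$ on $U_j$ by Green's formula and complexifies the kernel. One
matches the resulting functions on the sets $\tilde U_j$ by unique
continuation. Finally, one shows by a compactness argument along paths that
the $\tilde U_j$ exhaust~$\tilde U$.

We keep the complexified kernel of the classical approach, but define the
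extension at $z$ directly from the germ of $u$ along~$S(z)$. The construction
needs no exhaustion, no surface integrals over boundaries in~$U$, and no unique
continuation, and the shape and connectedness of $U$ play no part in it.
Section~\ref{generalities} records the two elementary facts that it uses.
Section~\ref{odd}, on which Theorem~\ref{main} does not depend, explains what
happens in odd dimensions.

The ingredients are familiar, and only their arrangement is offered as new.
Cutting off a solution and applying a fundamental solution is the usual way to
prove analytic regularity~\cite[\S4.4]{hormander}. Pairing a solution near a
compact set with a solution on its complement is the basis of Grothendieck's
duality~\cite{grothendieck}. That only the germ along $S(z)$ should matter is a
form of Huygens' principle. In particular, Kaiser~\cite{kaiser} computes the
source distribution of the complexified Newtonian potential and finds it to be
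supported on this sphere when $n\geq 4$ is even. Since our test functions are
harmonic near the sphere, we shall not need to construct that distribution.

\section{Generalities on cones and potentials}\label{generalities}
\subsection{Isotropic cones}
For $z=x+iy$ with $x,y\in\R^n$ and for $t\in\R^n$,
\begin{equation}\label{split}
q(z-t)=|x-t|^2-|y|^2+2i\langle x-t,y\rangle.
\end{equation}
So $S(z)$ is a compact subset of the ball $|t-x|\leq|y|$. If $y\neq0$, it is a
sphere of codimension two.

\begin{lemma}\label{open}
If $W\subseteq\R^n$ is open, then so is $\hat W\subseteq\C^n$.
\end{lemma}
\begin{proof}
Suppose $z_j\to z$ with $z_j\notin\hat W$ and pick $t_j\in S(z_j)\setminus W$.
The $t_j$ are bounded by (\ref{split}), and any limit point of them lies in
$S(z)\setminus W$. Hence $z\notin\hat W$.
\end{proof}

\subsection{The Newtonian potential}
Let $n=2m\geq 4$, write $\sigma$ for the area of the unit sphere in~$\R^n$, and
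set
\[E(z)=\frac{q(z)^{1-n/2}}{(2-n)\sigma}.\]
The exponent is an integer, so $E$ is single-valued and holomorphic where
$q\neq0$. This is our only use of the parity of~$n$. By a {\it test
function\/} we mean a smooth compactly supported function $\R^n\to\C$. The next
lemma is textbook material~\cite[\S2.4]{GT}.

\begin{lemma}\label{newton}
For each $z\in\C^n$, the function $t\mapsto E(z-t)$ is harmonic on
$\R^n\setminus S(z)$. For each test function $\phi$ and each real point~$x$,
\begin{equation}\label{fundamental}
\int_{\R^n}E(x-t)\,\Delta\phi(t)\,dt=\phi(x).
\end{equation}
\end{lemma}
\begin{proof}
Differentiation gives $\Delta_t\,q(z-t)^a=2a(2a+n-2)\,q(z-t)^{a-1}$, which is
zero for $a=1-n/2$. In (\ref{fundamental}) we may take $x=0$. Integrate by
parts over $|t|>\epsilon$ and let $\epsilon\to0$. The boundary term is
$O(\epsilon)$ and $\nabla E(t)=t/(\sigma|t|^n)$, so the integral equals
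\[-\int_{\R^n}\langle\nabla E,\nabla\phi\rangle\,dt
=-\frac1\sigma\int_{|\omega|=1}\int_0^\infty
\frac{\partial}{\partial r}\phi(r\omega)\,dr\,d\omega=\phi(0).\qedhere\]
\end{proof}

\section{Harmonic hull in even dimensions}\label{even}
\subsection{A formula for the extension}
Let $u$ be harmonic on an arbitrary open set $U\subseteq\R^n$, where
$n=2m\geq4$. We should like to replace $x$ in (\ref{fundamental}) by a point
$z\in\hat U$. The kernel then becomes singular along~$S(z)$, but this does no
harm if $\Delta\phi$ vanishes nearby. Accordingly, call a test function $\phi$
{\it admissible for\/}~$z$ if $\phi=u$ on a neighbourhood of $S(z)$ in~$U$. Such
functions exist: $S(z)$ is a compact subset of~$U$, so we may multiply $u$ by a
test function that is supported in $U$ and equals $1$ near~$S(z)$. Define
\begin{equation}\label{formula}
\tilde u(z)=\int_{\R^n\setminus S(z)}E(z-t)\,\Delta\phi(t)\,dt,
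\qquad\mbox{$\phi$ admissible for $z$}.
\end{equation}
Since $\Delta\phi=\Delta u=0$ near $S(z)$, the integrand is smooth with compact
support in $\R^n\setminus S(z)$.

\subsection{Justification of the formula}
\begin{theo}\label{extension}
The value of\/ {\rm(\ref{formula})} does not depend on the choice of~$\phi$.
The resulting function $\tilde u$ is holomorphic on $\hat U$ and equals $u$
on~$U$.
\end{theo}
\begin{proof}
The difference $\psi$ of two functions admissible for $z$ has compact support
in $\R^n\setminus S(z)$, where $E(z-t)$ is smooth and harmonic in~$t$.
Integration by parts gives
\[\int_{\R^n\setminus S(z)}E(z-t)\,\Delta\psi(t)\,dt
=\int_{\R^n\setminus S(z)}\bigl(\Delta_tE(z-t)\bigr)\,\psi(t)\,dt=0,\]
so $\tilde u(z)$ is well defined.

Now fix $z_0\in\hat U$, an open set $W$ with $S(z_0)\subset W\subseteq U$, and
a test function $\phi$ equal to $u$ on~$W$. This one $\phi$ is admissible for
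every $z\in\hat W$, and $\hat W$ is a neighbourhood of $z_0$ by
Lemma~\ref{open}. For such~$z$, the integral (\ref{formula}) is taken over the
fixed compact set $K=\operatorname{supp}\Delta\phi$. As $K$ is disjoint
from~$W$, we have $q(z-t)\neq0$ on $\hat W\times K$. We may therefore
differentiate under the integral sign, and $\tilde u$ is holomorphic
on~$\hat W$.

Finally, if $x\in U$ and $\phi$ is admissible for~$x$, then
$\tilde u(x)=\phi(x)=u(x)$ by~(\ref{fundamental}).
\end{proof}

Restricting $\tilde u$ to $\tilde U$ completes the proof of Theorem~\ref{main}.

\section{Harmonic hull in odd dimensions}\label{odd}
For odd $n\geq3$ the potential $E$ requires a branch cut. Let $L\subset\C$ be a
closed ray issuing from $0$ and lying in the half-plane $\Re\zeta\leq0$, and put
\[S_L(z)=\{t\in\R^n\st q(z-t)\in L\}.\]

\begin{prop}\label{cut}
For odd $n\geq 3$, every harmonic function on an open set $U\subseteq\R^n$
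extends holomorphically to the open set $\{z\in\C^n\st S_L(z)\subset U\}$.
\end{prop}
\begin{proof}
The condition $q(z-t)\in L$ is closed in $(z,t)$. By (\ref{split}) it implies
$|t-x|\leq|y|$, and $S_L(x)=\{x\}$ for real~$x$. Define $E$ where $q\notin L$ by
means of the branch of $\zeta^{1-n/2}$ on $\C\setminus L$ that is positive for
$\zeta>0$. The proofs of Lemmas \ref{open} and~\ref{newton} and of
Theorem~\ref{extension} now apply with $S_L$ in place of $S$ and `$q\notin L$'
in place of~`$q\neq0$'.
\end{proof}

The choice $L=\R_{\leq0}$ gives the extension to the reduced harmonic hull
of~\cite{ACL}. By varying $L$ we recover the fact, proved in \cite[\S5]{EX} with
conformal transformations, that $U=\R^n\setminus\{0\}$ has no harmonic hull for
odd $n\geq3$.

For this $U$, the set in Proposition~\ref{cut} is $\{q\notin L\}$. It is the
image of $(\C\setminus L)\times\{q=1\}$ under $(\zeta,w)\mapsto\sqrt\zeta\,w$.
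Each point $a+ib$ of $\{q=1\}$ is joined within $\{q=1\}$ to the real unit
sphere by the path $\sqrt{1+s^2|b|^2}\,a/|a|+isb$ for $0\leq s\leq1$, so
$\{q\notin L\}$ is connected. Using two different rays, we see that a harmonic
hull would contain all of $\{q\neq0\}$. The extension $f$ of $|x|^{2-n}$ to this
hull would satisfy $f^2q^{n-2}=1$. For a real unit vector~$v$, continuity would
then force $f(e^{i\theta}v)=e^{i(2-n)\theta}$. At $\theta=\pi$ this says that
$f(-v)=-1$, whereas $f(-v)=|{-v}|^{2-n}=1$.

\end{document}
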